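\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\mathsf{H}}
\newcommand{\Emb}{\mathsf{K}}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\ACA}{\mathsf{ACA}_0}

\title{Tree homomorphisms with gap condition and Buchholz's ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finite rooted trees whose edges carry ordinal labels below $\alpha$, ordered by tree homomorphisms that obey Friedman's gap condition. We determine the maximal order type of this well-quasi-order for every ordinal $\alpha\ge2$. It is Buchholz's ordinal $\psi_0(\Omega_\alpha)$, with an explicit correction at the fixed points of $\alpha\mapsto\psi_0(\Omega_\alpha)$. This carries out a proposal of Chopra and Pakhomov. The analysis also covers the infima-preserving order of K\v{r}\'{\i}\v{z}'s theorem. We place its maximal order type between $\psi_0(\Omega_\alpha)$ and $\psi_0(\Omega_{\alpha+1})$, and show that K\v{r}\'{\i}\v{z}'s theorem is equivalent over $\ACA$ to the well-ordering principle for $\alpha\mapsto\psi_0(\Omega_\alpha)$.
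\end{abstract}

\maketitle

\section{Introduction}

De Jongh and Parikh \cite{dJP} attached to each well-quasi-order (wqo) $Q$ an ordinal $o(Q)$, the length of its longest linear extension. For orders on finite trees this \emph{maximal order type} is often an ordinal known from proof theory, and it then measures what is needed to prove that the order is a wqo. Chopra and Pakhomov \cite{CP} computed it for leaf-labelled trees under \emph{homomorphisms}. These maps preserve the ancestor relation, but may identify vertices and need not preserve infima. The values they obtain are essentially the epsilon numbers. They suggest adding Friedman's gap condition to homomorphisms, with the aim of reaching notation systems and independence results beyond $\mathsf{ATR}_0$.

The gap condition concerns trees with labelled edges: an edge may be stretched only over edges whose labels are at least as large as its own. Friedman introduced such a condition for infima-preserving embeddings and finitely many labels. He showed that the resulting wqo theorem is unprovable in $\Pi^1_1\text{-}\mathsf{CA}_0$ \cite{Simpson}, and conjectured that it holds for arbitrary ordinal labels. K\v{r}\'{\i}\v{z} \cite{Kriz} proved the conjecture by a transfinite minimal bad sequence argument, which does not come with an ordinal bound. Gordeev \cite{Gordeev90,Gordeev20} related tree theorems with ordinal labels to iterated $\Pi^1_1$-comprehension. Exact maximal order types are known for \emph{sequences} with ordinal gap labels \cite{Uftring} and for certain trees with two labels \cite{VRW}. We know of no exact value for trees with infinitely many labels.

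Let $\Hom_\alpha$ be the set of finite trees with edge labels below $\alpha$, ordered by gap homomorphisms. Let $\Emb_\alpha$ be the same set ordered by gap embeddings. Our main result, Theorem~\ref{thm:main}, gives $o(\Hom_\alpha)$ for every $\alpha\ge2$. Apart from the fixed-point case, it reads
\[
o(\Hom_\alpha)=\psi_0(\Omega_\alpha).
\]
With one label, a tree is determined up to equivalence by its height, so $o(\Hom_1)=\omega$. Two labels already give the Bachmann--Howard ordinal. The label sets $n+1$, $\omega$ and $\omega+1$ give the proof-theoretic ordinals of $\mathsf{ID}_n$, of $\Pi^1_1\text{-}\mathsf{CA}_0$ and of $\Pi^1_1\text{-}\mathsf{CA}+\mathsf{BI}$. For K\v{r}\'{\i}\v{z}'s order we prove
\[
\psi_0(\Omega_\alpha)\le o(\Emb_\alpha)<\psi_0(\Omega_{\alpha+1})
\]
for all $\alpha\ge2$ (Theorem~\ref{thm:kriz}). So preserving infima is worth less than one additional label. This leads to a characterization of the strength of K\v{r}\'{\i}\v{z}'s theorem (Theorem~\ref{thm:rm}).

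The main obstacle to an upper bound is that infinitely many labels cannot be treated one at a time, because a label must be allowed to map to a larger one. We describe sets of trees by expressions in which one fixed-point operator binds a whole interval of labels. We then show that forbidding a tree leads to an expression with a smaller ordinal. For the lower bound, we have to represent sums of ordinals without injectivity and without a spare label.

Section~\ref{sec:wqo} recalls maximal order types and the ordinal terms. Section~\ref{sec:trees} contains the bounds and their consequences. Section~\ref{sec:further} discusses related work and what remains open.

\section{Well-quasi-orders and Ordinal Terms}\label{sec:wqo}

\subsection{Maximal order types}

A quasi-order $Q$ is a \textbf{wqo} if every infinite sequence $(x_i)$ in $Q$ has $i<j$ with $x_i\le x_j$. For $x\in Q$, put $L(x)=\{y\in Q\mid x\not\le y\}$. A map $f\colon P\to Q$ is a \textbf{quasi-embedding} if $f(x)\le f(y)$ implies $x\le y$. We use the following standard facts; see \cite{dJP} and \cite[Section 2]{CP}.

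\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}
\item $Q$ is a wqo iff every $L(x)$ is a wqo. In that case $o(Q)=\sup_{x\in Q}(o(L(x))+1)$.
\item If $P$ quasi-embeds into a wqo $Q$, then $P$ is a wqo and $o(P)\le o(Q)$.
\end{enumerate}
\end{proposition}

\subsection{Ordinal terms}

We use the terms of Buchholz \cite{Buchholz}, with arbitrary ordinals as subscripts and with optional constants. For a set $G$ of terms, $G<a$ means that all members of $G$ are below $a$.

\begin{definition}
Let $\alpha\ge2$ and $\gamma\le\alpha$. The set $\OT(\alpha,\gamma)$ of \textbf{terms}, its linear order, and the finite sets $G_\mu(a)$ for $\mu<\alpha$ are defined simultaneously.
\begin{enumerate}
\item The \textbf{principal terms} are the constants $\bar\xi$ for $\xi<\gamma$, and the expressions $D_\nu a$ where $\nu<\alpha$ and $a$ is a term with $G_\nu(a)<a$. We call $a$ the \textbf{argument} of $D_\nu a$.
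\item A term is a sum $a_1+\dots+a_r$ of principal terms $a_1\ge\dots\ge a_r$. The empty sum is $0$.
\item Constants are ordered by value and lie below the other principal terms. The terms $D_\nu a$ are ordered lexicographically by $(\nu,a)$. Sums are ordered lexicographically.
\item $G_\mu(a)$ is the union of the sets $\{b\}\cup G_\mu(b)$, taken over all summands $D_\nu b$ of $a$ with $\nu\ge\mu$.
\end{enumerate}
The \textbf{level} of a term is the largest $\nu$ such that it has a summand $D_\nu b$, and is $0$ if there is none.
\end{definition}

The terms of level $0$ are well-ordered. For Buchholz's system this is proved in \cite{Buchholz}. In general it follows from Theorem~\ref{thm:KrizWqo} and Proposition~\ref{prop:lower}, whose proof does not use well-foundedness. We write $\psi(\alpha,\gamma)$ for their order type, which is a limit ordinal, and put
\[
\psi_0(\Omega_\alpha)=\psi(\alpha,0).
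\]
For $\alpha\le\omega+1$ these are the ordinals of \cite{Buchholz}, where $\psi_0(\Omega_{\nu+1})$ is also written $\psi_0(\varepsilon_{\Omega_\nu+1})$. The terms $D_0D_\nu0$ show that $\psi_0(\Omega_\alpha)\ge\alpha$. Equality is possible only at limit ordinals.

Terms are added like Cantor normal forms. The sum $a+b$ discards the summands of $a$ that are smaller than the first summand of $b$, and the natural sum $a\oplus b$ merges the summands. The usual monotonicity laws hold, and the terms below a principal term are closed under both operations. The following facts are immediate from the definition.
\begin{itemize}
\item[(G1)] If $\mu\le\nu$, then $G_\nu(a)\subseteq G_\mu(a)$. If $c\in G_\mu(a)$, then $G_\mu(c)\subseteq G_\mu(a)$.
\item[(G2)] If $a\le b$ have level $0$, then each member of $G_0(a)$ is at most the argument of the first summand of $b$, which belongs to $G_0(b)$.
\end{itemize}

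The next device removes the side condition on $D_\nu$. It is in the spirit of the translations between $\vartheta$- and $\psi$-functions in \cite{RW}. Put
\[
m_\nu(w)=\max(G_\nu(w)\cup\{0\}),\qquad \theta_\nu w=D_\nu(m_\nu(w)+w).
\]

\begin{lemma}\label{lem:theta}
Let $w$ be a term and $s=m_\nu(w)+w$.
\begin{enumerate}
\item $\theta_\nu w$ is a term. We have $G_\mu(\theta_\nu w)=\{s\}\cup G_\mu(w)$ for $\mu\le\nu$, and $G_\mu(\theta_\nu w)=\emptyset$ for $\mu>\nu$.
\item If $w$ has level at most $\nu$, then $w<\theta_\nu w$.
\item If $w$ is principal, $u<w$ and $m<s$, then $m+u<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summands of $s$ are those of $w$ and some of those of $m_\nu(w)$. So (G1) gives $G_\mu(s)=G_\mu(w)$ for $\mu\le\nu$. If $w\ne0$, then $m_\nu(w)<s$, and hence $G_\nu(s)<s$. If $w=0$, then $G_\nu(s)$ is empty. This proves (1).

For (2), a summand $D_\nu b$ of $w$ has $b\le m_\nu(w)<s$. Thus all summands of $w$ lie below the principal term $\theta_\nu w$.

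For (3), we have $m\le m_\nu(w)+v$ for some $v<w$, and $v+u<w$.
\end{proof}

\section{Trees with Gap Condition}\label{sec:trees}

\subsection{Gap homomorphisms}

Trees are finite, rooted and unordered, and their edges are labelled by ordinals below $\alpha$.

\begin{definition}
A \textbf{gap homomorphism} from a tree $s$ to a tree $t$ is a map $h$ on vertices with the following property. Whenever an edge with label $\sigma$ joins a vertex $u$ of $s$ to a child $v$, the vertex $h(v)$ is a proper descendant of $h(u)$, and all labels on the path from $h(u)$ to $h(v)$ are at least $\sigma$.

It is a \textbf{gap embedding} if, in addition, the paths for distinct children of $u$ begin with distinct edges.

The trees form the quasi-order $\Hom_\alpha$ under gap homomorphisms, and the quasi-order $\Emb_\alpha$ under gap embeddings.
\end{definition}

Gap embeddings are the injective, infima-preserving gap homomorphisms. The identity is a quasi-embedding from $\Hom_\alpha$ to $\Emb_\alpha$, so both orders are wqos by the following theorem.

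\begin{theorem}[K\v{r}\'{\i}\v{z} \cite{Kriz}]\label{thm:KrizWqo}
$\Emb_\alpha$ is a wqo for every ordinal $\alpha$.
\end{theorem}

We also describe trees recursively. A \textbf{branch} is a pair $y=(\sigma,b)$ of a label $\ell(y)=\sigma$ and a tree $b$, and a tree is the finite multiset of the branches at its root. The height $\hgt(b)$ is the largest height of a member of $b$, or $0$ if there is none, and $\hgt((\sigma,b))=\hgt(b)+1$. Define:
\begin{itemize}
\item $b\sqsubseteq b'$ iff there is an injection $f\colon b\to b'$ with $y\le f(y)$ for all $y\in b$;
\item $(\sigma,b)\le(\sigma',b')$ iff $\sigma\le\sigma'$, and either $b\sqsubseteq b'$ or $(\sigma,b)\le y$ for some $y\in b'$.
\end{itemize}
Then $b\sqsubseteq b'$ says that some gap embedding sends root to root, and $\Emb_\alpha$ is isomorphic to the set of branches with label $0$.

Write $\down y=\{u\mid u\le y\}$ for a branch $y$, and $\down b=\bigcup_{y\in b}\down y$ for a tree $b$. Members of $\down b$ have height at most $\hgt(b)$. The definition also gives
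\begin{equation}\label{eq:up}
u\in\down b\ \text{ and }\ \ell(u)\le\sigma\quad\Longrightarrow\quad u\le(\sigma,b).
\end{equation}

\subsection{Maximal order types}

\subsubsection{Upper bounds}

In this part, $L(a)$ refers to $\le$ if $a$ is a branch and to $\sqsubseteq$ if $a$ is a tree, unless we say otherwise. Fix an ordinal $\kappa$ with $1\le\kappa\le\alpha$.

Our expressions have variables for the branches with labels below $\kappa$. The operator $\Gamma_\nu$ generates the branches with labels in $[\nu,\kappa)$ recursively, and takes those with smaller labels as given.

\begin{definition}
\textbf{Branch expressions} $E,F$ and \textbf{tree expressions} $B$ are generated as follows.
\begin{enumerate}
\item $X_\rho$ is a branch expression for $1\le\rho\le\kappa$.
\item $P(E_0;E_1,\dots,E_r)$ is a tree expression for $r\ge0$.
\item $U_\rho(B)$ is a branch expression for $\kappa\le\rho\le\alpha$.
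\item $\Gamma_\nu(B,F,E)$ is a branch expression for $\nu<\kappa$, provided that $F$ is \textbf{below} $\nu$. This means that $F$ is a union of variables $X_\rho$ with $\rho\le\nu$ and of expressions $\Gamma_\sigma(\dots)$ with $\sigma<\nu$.
\item Each sort is closed under finite unions, including the empty union $\emptyset$.
\end{enumerate}
\end{definition}

\begin{definition}
An \textbf{environment} is a family $S=(S_\rho)_{1\le\rho\le\kappa}$, where $S_\rho$ is a set of branches with labels below $\rho$. An expression $A$ denotes a set $A[S]$ as follows. Unions denote unions.
\begin{enumerate}
\item $X_\rho[S]=S_\rho$.
\item $P(E_0;E_1,\dots,E_r)[S]$ consists of the trees that split into $r$ branches $y_i\in E_i[S]$, for $1\le i\le r$, and any number of branches from $E_0[S]$.
\item $U_\rho(B)[S]=\{(\sigma,b)\mid\kappa\le\sigma<\rho,\ b\in B[S]\}$.
\item $\Gamma_\nu(B,F,E)[S]=E[S^*]$. Here $S^*$ is the least environment with $S^*_\rho=S_\rho$ for $\rho\le\nu$, and
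\[
S^*_\rho=\{y\in F[S]\mid\ell(y)<\nu\}\cup\{(\sigma,b)\mid\nu\le\sigma<\rho,\ b\in B[S^*]\}
\]
for $\rho>\nu$.
\end{enumerate}
\end{definition}

By induction, $A[S]$ is monotone in $S$, so $S^*$ exists. Also by induction, the environment $S^*$ and the value of any expression below $\nu$ depend only on the components $S_\rho$ with $\rho\le\nu$. For a set $Y$ of branches, write $S\cap Y=(S_\rho\cap Y)_\rho$.

\begin{lemma}\label{lem:restrict}
If $a\in A[S]$, then $a\in A[S\cap\down a]$.
\end{lemma}

\begin{proof}
We induct on $A$. Variables, unions and $P$ are immediate. For $U_\rho$, use \eqref{eq:up} and the fact that branches in $S$ have labels below $\kappa$.

Let $A=\Gamma_\nu(B,F,E)$. We show by a side induction on height that $y\in S^*_\rho$ implies $y\in(S\cap\down y)^*_\rho$. This is clear for $\rho\le\nu$. For $\rho>\nu$ and $\ell(y)<\nu$, it is the induction hypothesis for $F$.

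Otherwise $y=(\sigma,b)$ with $\sigma\ge\nu$, and $b\in B[S^*\cap\down b]$ by the induction hypothesis for $B$. Each $u\in S^*_{\rho'}\cap\down b$ has smaller height than $y$, so it lies in $(S\cap\down u)^*_{\rho'}$. That set depends only on the branches in $S\cap\down u$ with labels below $\nu$, and these belong to $\down y$ by \eqref{eq:up}. Hence $b\in B[(S\cap\down y)^*]$, which completes the side induction.

It follows that $S^*\cap\down a\subseteq(S\cap\down a)^*$. Now apply the induction hypothesis for $E$.
\end{proof}

Next we assign terms to expressions. We work in a system of terms that contains the subscript $\kappa$. If the symbols $U_\rho$ are used, we also fix a strictly increasing family $(z_\rho)_{\rho\le\alpha}$ of terms of level $0$. Abbreviate $\theta_\kappa$ by $\theta$.

\begin{definition}
The term $|A|$ of a union is the natural sum of the terms of its parts. In the other cases,
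\begin{align*}
|X_\rho|&=D_\rho0,\\
|P(E_0;E_1,\dots,E_r)|&=\theta\bigl(\theta|E_0|\oplus|E_1|\oplus\dots\oplus|E_r|\bigr),\\
|U_\rho(B)|&=\theta\bigl(z_\rho\oplus|B|\bigr),\\
|\Gamma_\nu(B,F,E)|&=\theta_\nu\,w(B,F,E),
\end{align*}
where $w(B,F,E)=\theta\bigl(\theta(\theta|B|\oplus|F|)\oplus|E|\bigr)$.
\end{definition}

All these terms have level at most $\kappa$. Since $\theta_\nu$ is not monotone, we must keep track of the sets $G_\mu$. Given a family $\mathcal D$ of terms of level below $\kappa$, write $u\prec v$ if
\begin{itemize}
\item $u<v$, and
\item for every $\mu$, each non-zero member of $G_\mu(u)$ is at most some member of $G_\mu(v)\cup\bigcup_{d\in\mathcal D}G_\mu(d)$.
\end{itemize}
This relation is transitive.

\begin{lemma}\label{lem:prec}
The following hold for terms of level at most $\kappa$.
\begin{enumerate}
\item If $u\prec v$, then $u\oplus z\prec v\oplus z$ and $u\prec v\oplus z$.
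\item If $v$ is principal and $u_1,\dots,u_r\prec v$, then $u_1\oplus\dots\oplus u_r\prec v$.
\item $v\prec\theta v$.
\item If $u\prec v$, then $\theta u\prec\theta v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are clear, and (3) follows from Lemma~\ref{lem:theta}. For (4), note that $G_\kappa(d)=\emptyset$ for all $d\in\mathcal D$. Hence $m_\kappa(u)\le m_\kappa(v)$, and so $m_\kappa(u)+u<m_\kappa(v)+v$. Now apply Lemma~\ref{lem:theta}(1).
\end{proof}

A \textbf{supply of height $n$} for $S$ assigns, to each $\rho$ and each $x\in S_\rho$ with $\hgt(x)\le n$, an expression $C_{x,\rho}$ of the form $\Gamma_\sigma(\dots)$ such that
\[
\sigma<\rho\qquad\text{and}\qquad S_\rho\cap L(x)\subseteq C_{x,\rho}[S].
\]
The next lemma is the core of the upper bound.

\begin{lemma}\label{lem:main}
Let $(C_{x,\rho})$ be a supply of height $n$ for $S$, and define $\prec$ from the terms $|C_{x,\rho}|$. If $a\in A[S]$ and $\hgt(a)\le n$, then there is an expression $A'$ of the same sort as $A$ with
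\[
A[S]\cap L(a)\subseteq A'[S]\qquad\text{and}\qquad|A'|\prec|A|.
\]
If $A$ has the form $\Gamma_\nu(\dots)$, or is below $\nu$, then the same is true of $A'$.
\end{lemma}

\begin{proof}
We induct on $A$, for all environments and supplies at once. The symbols $U_\rho$ will occur in $A'$ only if they occur in $A$ or in the supply.

If $A=X_\rho$, take $A'=C_{a,\rho}$. Its term has level below $\rho$, so $|A'|\prec D_\rho0$. If $A$ is a union, apply the induction hypothesis to one part containing $a$ and keep the other parts.

Let $A=U_\rho(B)$ and $a=(\sigma,b)$, and obtain $B'$ from $B$ and $b$. A branch $(\sigma',b')\in L(a)$ has $\sigma'<\sigma$ or $b'\in L(b)$. So we can take $A'=U_\sigma(B)\cup U_\rho(B')$. By (G2) we have $z_\sigma\prec z_\rho$, and Lemma~\ref{lem:prec} gives $|A'|\prec|A|$.

Let $A=P(E_0;E_1,\dots,E_r)$. Split $a$ into branches $y_i\in E_i[S]$ and $x_1,\dots,x_l\in E_0[S]$. Obtain $E_i'$ from $E_i$ and $y_i$, and $E_0^j$ from $E_0$ and $x_j$. Consider a tree $b\in A[S]$, split into branches $y_1',\dots,y_r'$ and a remainder. If $y_i\le y_i'$ for all $i$, and each $x_j$ lies below at least $l$ branches of the remainder, then a greedy choice shows $a\sqsubseteq b$. So we can let $A'$ be the union of the expressions
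\begin{align*}
&P(E_0;E_1,\dots,E_i',\dots,E_r)&&(1\le i\le r),\\
&P(E_0^j;E_1,\dots,E_r,E_0,\dots,E_0)&&(1\le j\le l),
\end{align*}
where the second line is taken with every number $l'<l$ of additional copies of $E_0$. Both $\theta|E_0^j|$ and $|E_0|$ are $\prec\theta|E_0|$, so Lemma~\ref{lem:prec} gives $|A'|\prec|A|$.

It remains to treat $A=\Gamma_\nu(B,F,E)$. Our $A'$ will also begin with $\Gamma_\nu$. We may therefore replace $S_\rho$ by $\emptyset$ for $\rho>\nu$, and discard the corresponding part of the supply. All remaining terms $|C_{x,\rho}|$ have level below $\nu$. Put
\[
w=w(B,F,E),\qquad s=m_\nu(w)+w,
\]
so that $|A|=D_\nu s$.

Call a term $u$ \emph{tame} if $G_\nu(u)<s$ and, for each $\mu<\nu$, every member of $G_\mu(u)$ is either below $s$ or at most some member of $G_\mu(w)\cup\bigcup G_\mu(|C_{x,\rho}|)$. The term $w$ and the terms $|C_{x,\rho}|$ are tame. Let $\prec^*$ be the relation $\prec$ defined from all tame terms of level below $\kappa$.

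\smallskip\noindent\emph{Step 1: if $u\prec^*w$ and $\nu\le\sigma<\kappa$, then $\theta_\sigma u$ is tame and its argument is below $s$.}

The term $u$ is tame, so $m_\sigma(u)\le m_\nu(u)<s$. As $w$ is principal, Lemma~\ref{lem:theta}(3) gives $m_\sigma(u)+u<s$. Tameness of $\theta_\sigma u$ follows from Lemma~\ref{lem:theta}(1).

\smallskip\noindent\emph{Step 2: $S^*$ has a supply $(C^*_{x,\rho})$ of height $n$ whose terms are tame.}

We define $C^*_{x,\rho}$ for $x\in S^*_\rho$ by recursion on $\hgt(x)\le n$. For $\rho\le\nu$ we keep $C_{x,\rho}$, which has the same value in $S$ and in $S^*$. For $\rho>\nu$ we put
\[
C^*_{x,\rho}=\Gamma_\sigma(B^\circ,F^\circ,X_\kappa),
\]
where $\sigma$, $B^\circ$ and $F^\circ$ are chosen as follows.
\begin{itemize}
\item[(a)] Suppose $\ell(x)<\nu$, so that $x\in F[S]$. Let $\sigma=\nu$ and $B^\circ=B$. Obtain $F^\circ$ from $F$ and $x$ by the induction hypothesis, using the given supply for $S$.
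\item[(b)] Suppose $x=(\sigma,b)$ with $\sigma\ge\nu$, so that $b\in B[S^*]$. Obtain $B^\circ$ from $B$ and $b$ by the induction hypothesis, using the supply of height $\hgt(b)$ for $S^*$ that is already built. Let $F^\circ=F$ if $\sigma=\nu$, and $F^\circ=X_\sigma$ if $\sigma>\nu$.
\end{itemize}
In both cases $\ell(x)\le\sigma<\rho$, and $F^\circ$ is below $\sigma$.

We first check tameness. Let $v=\theta|B|\oplus|F|$ and $v^\circ=\theta|B^\circ|\oplus|F^\circ|$. Lemma~\ref{lem:prec} gives $v^\circ\prec^*v$. When $\sigma>\nu$, this uses that $\theta|B^\circ|$ and $D_\sigma0$ are both $\prec^*\theta|B|$. Since $|X_\kappa|=D_\kappa0\le\theta v^\circ<\theta v$, we get $\theta v^\circ\oplus|X_\kappa|\prec^*\theta v$. Hence $w(B^\circ,F^\circ,X_\kappa)\prec^*w$, and $|C^*_{x,\rho}|$ is tame by Step 1.

We now check the inclusion required of a supply. Let $T$ be the environment that $\Gamma_\sigma(B^\circ,F^\circ,X_\kappa)$ forms from $S^*$. We show by induction on $\hgt(y)$ that
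\[
y\in S^*_{\rho'}\cap L(x)\quad\Longrightarrow\quad y\in T_{\rho'}
\]
for all $\rho'$. This is trivial for $\rho'\le\sigma$, so let $\rho'>\sigma$.

If $\ell(y)<\sigma$, then $y\in F^\circ[S^*]$ by the choice of $F^\circ$. Here we use that expressions below $\nu$ have the same value in $S$ and $S^*$. So $y\in T_{\rho'}$.

Otherwise $y=(\sigma',b')$ with $\sigma'\ge\sigma$ and $b'\in B[S^*]$. In case (b), $x\not\le y$ implies $b'\in L(b)$. So in both cases $b'\in B^\circ[S^*]$. Since $\ell(x)\le\sigma'$ and $x\not\le y$, \eqref{eq:up} shows that $\down b'\subseteq L(x)$. By Lemma~\ref{lem:restrict} and the induction on height,
\[
b'\in B^\circ[S^*\cap\down b']\subseteq B^\circ[T].
\]
So again $y\in T_{\rho'}$.

As $\rho>\sigma$, we conclude that $S^*_\rho\cap L(x)\subseteq T_\rho\subseteq T_\kappa=C^*_{x,\rho}[S^*]$.

\smallskip\noindent\emph{Step 3: the expression $A'$.}

We have $a\in E[S^*]$. Obtain $E'$ from $E$ and $a$, using the supply of Step 2, and put $A'=\Gamma_\nu(B,F,E')$. Then $A[S]\cap L(a)\subseteq A'[S]$ and $w(B,F,E')\prec^*w$. By Step 1, the term $|A'|$ is tame and is below $D_\nu s=|A|$. Finally, $G_\mu(|A|)=\{s\}\cup G_\mu(w)$ for $\mu\le\nu$, while $G_\mu(|A'|)=\emptyset$ for $\mu>\nu$. Hence $|A'|\prec|A|$.
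\end{proof}

The value of an expression $\Gamma_0(\dots)$ does not depend on the environment. We evaluate it in the empty environment, for which the empty family is a supply of every height.

\begin{corollary}\label{cor:bound}
If $A$ has the form $\Gamma_0(\dots)$, then its value is a wqo under $\le$. Its maximal order type is at most the order type of the terms below $|A|$.
\end{corollary}

\begin{proof}
Induct on the term $|A|$, which has level $0$, using Lemma~\ref{lem:main} and Proposition~\ref{prop:basic}.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\alpha\ge2$.
\begin{enumerate}
\item $o(\Emb_\alpha)<\psi_0(\Omega_{\alpha+1})$.
\item If $\gamma\le\alpha<\psi(\alpha,\gamma)$, then $o(\Hom_\alpha)\le\psi(\alpha,\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $\kappa=\alpha$ and work in $\OT(\alpha+1,0)$, without the symbols $U_\rho$. Let $A=\Gamma_0(P(X_\alpha),\emptyset,X_1)$. By induction on height, $S^*_\rho$ contains every branch with label below $\rho$. So $A$ denotes a copy of $\Emb_\alpha$, and Corollary~\ref{cor:bound} applies.

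(2) Work in $\OT(\alpha,\gamma)$, where the hypothesis provides a family $(z_\rho)_{\rho\le\alpha}$. Let $t\in\Hom_\alpha$ have height $k$, and let $Y$ be the set $L(t)$ formed in $\Hom_\alpha$. Choose $\kappa$ with $1\le\kappa<\alpha$ that is at least as large as every label of $t$.

A tree in $Y$ has no descending path of $k$ edges whose labels are all at least $\kappa$. Indeed, sending the vertices of $t$ at depth $i$ to the $i$th vertex of such a path would be a gap homomorphism. Put
\[
B_0=P(X_\kappa),\qquad B_{j+1}=P(X_\kappa\cup U_\alpha(B_j)),\qquad A=\Gamma_0(B_k,\emptyset,X_1).
\]
Let $b$ be the subtree at some vertex of a tree in $Y$, and let $j\le k$. By induction on height, $b\in B_j[S^*]$ whenever no descending path from the root of $b$ consists of $j+1$ edges with labels at least $\kappa$. Hence the value of $A$ contains $(0,b)$ for every $b\in Y$.

By Corollary~\ref{cor:bound}, the maximal order type of $Y$ under gap embeddings is below $\psi(\alpha,\gamma)$. Under gap homomorphisms it is no larger. Proposition~\ref{prop:basic}(1) now gives the claim.
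\end{proof}

\subsubsection{Lower bounds}

A homomorphism can send several summands of a term to a single one. To prevent this, we pair each summand with a path that records its position. This adapts the encodings of multisets and of epsilon terms in \cite[Section 3.2]{CP}. Here there are no leaf labels to tell the two members of a pair apart, so we distinguish them by the lengths of paths with large labels.

Fix $\gamma\le\alpha$, a label $\tau$ with $1\le\tau<\alpha$, and a number $k\ge1$. Put
\[
N=3k+3,\qquad e_0=0,\qquad e_{j+1}=D_\tau e_j.
\]
Let $\mathcal A$ be the set of terms $a\in\OT(\alpha,\gamma)$ with $a<e_{k+1}$ and $G_0(a)<e_{k+1}$. It contains the argument of every summand of each of its members. A word of labels will denote the branch that is a single path with these labels, read from the root.

\begin{definition}
Let $j\le k$, and let $a=a_1+\dots+a_r\in\mathcal A$ satisfy $a<e_{j+1}$. The \textbf{code} of $a$ is the tree
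\[
\code a_j=\bigl\{\,(\tau,\{p_i,\ \tau^{3j+2}0^i\})\ \bigm|\ 0\le i\le r\,\bigr\},
\]
where $p_0=0\,\tau^N$ and, for $i\ge1$,
\[
p_i=\begin{cases}
(\tau,\code b_{j-1})&\text{if }a_i=D_\tau b,\\
(\nu,\code b_k)&\text{if }a_i=D_\nu b\text{ with }\nu<\tau,\\
0\,\xi\,0\,\tau^N&\text{if }a_i=\bar\xi.
\end{cases}
\]
We call $p_i$ the $i$th \textbf{payload} and $\tau^{3j+2}0^i$ the $i$th \textbf{tag}. A code with index $k$ is \textbf{full}.
\end{definition}

In the first case we have $b<e_j$, so $j\ge1$ and the recursion makes sense.

Call an edge \emph{high} if its label is at least $\tau$. The \emph{reach} of a vertex is the greatest length of a descending path of high edges that starts there. A gap homomorphism cannot decrease reach. By induction, the root of $\code a_j$ has reach $3j+3$, and each of its children has reach $3j+2$. We record two consequences of the construction.
\begin{itemize}
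\item[(C1)] Every payload contains $N$ consecutive high edges, and no tag does.
\item[(C2)] A gap homomorphism from a full code into a code or a payload sends the root to the root of a full code.
\end{itemize}
For (C2), the image of the root has reach at least $N$. Apart from the roots of full codes, the only such vertices are those at which a final path $\tau^N$ begins. The subtree there has height $N$, whereas a full code has greater height.

\begin{lemma}\label{lem:code}
If a gap homomorphism from $\code a_j$ to $\code{a'}_j$ sends root to root, then $a\le a'$.
\end{lemma}

\begin{proof}
We induct on the length of the term $a$. Let $a=a_1+\dots+a_r$ and $a'=a'_1+\dots+a'_{r'}$, with payloads $p_i$ and $p_n'$. Fix $i$ with $1\le i\le r$.

The $i$th child of the root is sent along high edges to a vertex of reach at least $3j+2$. So it goes to a child of the root, say the $n$th. The next vertex on the $i$th tag has reach $3j+1$. A vertex entered along high edges inside $p_n'$ has reach at most $3j$. Hence the $i$th tag is mapped into the $n$th tag, and comparing lengths gives $i\le n$. By (C1), the payload $p_i$ is mapped into $p_n'$.

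We claim that $a_i\le a_n'$. If $a_i$ is a constant and $a_n'$ is not, this is clear. If both are constants, the two payloads are paths of equal length. They then correspond edge by edge, and their second labels give the inequality.

Now let $a_i=D_\nu b$. Then $a_n'$ is not a constant. For $\nu=\tau$ this is because the payload of a constant begins with the label $0$, and for $\nu<\tau$ it follows from (C2). So $a_n'=D_{\nu'}b'$, and the gap condition gives $\nu\le\nu'$. We may assume $\nu=\nu'$.

If $\nu=\tau$, then considering reach shows that the root of $\code b_{j-1}$ goes to the root of $\code{b'}_{j-1}$. The induction hypothesis gives $b\le b'$.

If $\nu<\tau$, then by (C2) the root of $\code b_k$ goes to the root of a full code $\code c_k$ inside $\code{b'}_k$. All labels on the way there are at least $\nu$, so $c=b'$ or $c\in G_\nu(b')$. Since $D_\nu b'$ is a term, $c\le b'$. The induction hypothesis gives $b\le c\le b'$. This proves the claim.

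As $i\le n$, we obtain $i\le r'$ and $a_i\le a_n'\le a_i'$. This holds for every $i$, so $a\le a'$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\alpha\ge2$ and $\gamma\le\alpha$. For each $x_0\in\OT(\alpha,\gamma)$ of level $0$, the set of terms below $x_0$ quasi-embeds into $\Hom_\alpha$. Consequently $o(\Hom_\alpha)\ge\psi(\alpha,\gamma)$.
\end{proposition}

\begin{proof}
Choose $\tau$ with $1\le\tau<\alpha$ that is at least as large as every subscript in $x_0$. By induction on terms, a term with subscripts at most $\tau$ is below some $e_k$. So we can choose $k\ge1$ with $G_0(x_0)<e_k$.

For $x<x_0$, (G2) gives $G_0(x)<e_k$. Therefore $G_0(e_k+x)<e_k$ and $e_k+x\in\mathcal A$. Map $x$ to $\code{e_k+x}_k$.

Suppose that there is a gap homomorphism from $\code{e_k+x}_k$ to $\code{e_k+x'}_k$. By (C2), it sends the root to the root of some $\code c_k$, where $c=e_k+x'$ or $c\in G_0(e_k+x')$. Lemma~\ref{lem:code} gives $e_k+x\le c\le e_k+x'$, and hence $x\le x'$.
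\end{proof}

\subsubsection{Results}

The two bounds meet for homomorphisms.

\begin{theorem}\label{thm:main}
For every ordinal $\alpha\ge2$,
\[
o(\Hom_\alpha)=\begin{cases}
\psi_0(\Omega_\alpha)&\text{if }\alpha<\psi_0(\Omega_\alpha),\\
\psi(\alpha,\alpha)&\text{if }\alpha=\psi_0(\Omega_\alpha).
\end{cases}
\]
The first case includes all successor ordinals and all $\alpha\le\varepsilon_0$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:upper}(2) and~\ref{prop:lower}, with $\gamma=0$ in the first case and $\gamma=\alpha$ in the second. We always have $\alpha<\psi(\alpha,\alpha)$, because all constants lie below $D_00$. For the last sentence, recall that $\psi_0(\Omega_\alpha)$ is a limit ordinal, is at least $\alpha$, and is at least $\psi_0(\Omega_2)>\varepsilon_0$.
\end{proof}

\begin{theorem}\label{thm:kriz}
For every ordinal $\alpha\ge2$,
\[
\psi_0(\Omega_\alpha)\le o(\Hom_\alpha)\le o(\Emb_\alpha)<\psi_0(\Omega_{\alpha+1})=o(\Hom_{\alpha+1}).
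\]
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:lower}, the quasi-embedding of $\Hom_\alpha$ into $\Emb_\alpha$, Proposition~\ref{prop:upper}(1) and Theorem~\ref{thm:main}.
\end{proof}

The proofs deal with finite objects, and so they also measure logical strength. In second-order arithmetic, let $\alpha$ range over countable well-orders with at least two elements. Let $\mathrm{WO}(\psi_0(\Omega_\alpha))$ say that the terms of level $0$ in $\OT(\alpha,0)$ are well-ordered.

\begin{theorem}\label{thm:rm}
The following are equivalent over $\ACA$.
\begin{enumerate}
\item $\Emb_\alpha$ is a wqo for every well-order $\alpha$ (K\v{r}\'{\i}\v{z}'s theorem).
\item $\Hom_\alpha$ is a wqo for every well-order $\alpha$.
\item $\mathrm{WO}(\psi_0(\Omega_\alpha))$ holds for every well-order $\alpha$.
\end{enumerate}
Moreover, for $2\le\alpha\le\omega+1$, $\ACA$ proves that $\Hom_\alpha$ is a wqo iff $\mathrm{WO}(\psi_0(\Omega_\alpha))$.
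\end{theorem}

\begin{proof}
Clearly (1) implies (2). The map of Proposition~\ref{prop:lower} is computable from $\alpha$, and it is verified by arithmetical induction. It turns a descending sequence of terms of level $0$ into a bad sequence in $\Hom_\alpha$. So (2) implies (3).

To see that (3) implies (1), we check that Lemmas~\ref{lem:restrict} and~\ref{lem:main} are available in $\ACA$. The environments we need arise from the empty one by finitely many steps $S\mapsto S^*$, so they are coded by finite lists of expressions. Membership in $A[S]$ is computable from $\alpha$, by recursion on the height and then on the total length of $A$ and the list. The construction of $A'$ uses $C_{x,\rho}$ only for branches $x$ occurring in $a$ and variables $X_\rho$ occurring in $A$. So finite supplies suffice, and all the inductions are arithmetical.

Given an infinite bad sequence in $\Emb_\alpha$, start with the expression from Proposition~\ref{prop:upper}(1). Apply Lemma~\ref{lem:main} to the members of the sequence in turn. This produces an infinite descending sequence of terms of level $0$ in $\OT(\alpha+1,0)$, contrary to (3).

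For the last statement, one direction is the argument for (2)$\Rightarrow$(3). For the other, let $t$ be the first member of a bad sequence in $\Hom_\alpha$. The remaining members form a bad sequence for gap embeddings, so we can argue as above with the expression from Proposition~\ref{prop:upper}(2). We take $z_n$ to be the sum of $n$ copies of $D_00$, and put $z_\omega=D_0D_00$ and $z_{\omega+1}=z_\omega+D_00$.
\end{proof}

The proof-theoretic ordinals of $\ACA+\mathsf{BI}$, $\Pi^1_1\text{-}\mathsf{CA}_0$ and $\Pi^1_1\text{-}\mathsf{CA}+\mathsf{BI}$ are $\psi_0(\Omega_2)$, $\psi_0(\Omega_\omega)$ and $\psi_0(\Omega_{\omega+1})$, respectively \cite{BFPS,Buchholz,BS}. None of these theories proves the well-foundedness of the terms for its own ordinal.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item $\ACA+\mathsf{BI}$ does not prove that $\Hom_2$ is a wqo.
\item $\Pi^1_1\text{-}\mathsf{CA}_0$ does not prove that $\Hom_\omega$ is a wqo.
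\item $\Pi^1_1\text{-}\mathsf{CA}+\mathsf{BI}$ does not prove that $\Hom_{\omega+1}$ is a wqo.
\end{enumerate}
In each case, the maximal order type of the wqo is exactly the proof-theoretic ordinal of the theory.
\end{corollary}

\section{Related Work and Further Questions}\label{sec:further}

Tree homomorphisms without a gap condition were studied by Montalb\'an \cite{Montalban} and by Friedman and Weiermann \cite{FW} before \cite{CP}. Smirnov \cite{Smirnov} has recently treated the related $h$-preorder. The method of simplifying a type expression whenever an element is forbidden is that of Rathjen and Weiermann \cite{RW}. Van der Meeren, Rathjen and Weiermann \cite{VRW} used such simplifications to reach the Bachmann--Howard ordinal, and Freund \cite{Freund} described the gap condition for finitely many labels by iterated fixed points. The operator $\Gamma_\nu$ extends these ideas to intervals of labels. Its parameter $F$ accounts for the comparisons between a label outside the interval and the labels inside it. The link between the gap condition and the side condition $G_\nu(a)<a$ goes back to Friedman \cite{Simpson}.

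We have not determined $o(\Emb_\alpha)$ exactly. Theorem~\ref{thm:kriz} locates it only up to one label, and the exact value is open to us for infinite $\alpha$, including $\alpha=\omega$. Trees with labels in $\omega$, together with further labels from a wqo, were proposed by Krombholz and Rathjen \cite{KR} as a source of lower bounds for theorems of the Graph Minors series.

Our leaves are unlabelled. With leaf labels from a wqo $Q$, as in \cite{CP}, forbidding a tree no longer bounds the length of paths with large labels, so the proof of Proposition~\ref{prop:upper}(2) does not apply as it stands. A formula in terms of both $\alpha$ and $o(Q)$ would unite Theorem~\ref{thm:main} with the calculation in \cite{CP}. Finally, Lemma~\ref{lem:main} relies on finite branching, and it says nothing about the well-founded trees of infinite height that are also raised in \cite{CP}.

\end{document}
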